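\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Conjecture}[Proposition]{Conjecture}

\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\title[Sharp stability in the Banach isometric conjecture]{Sharp stability in the Banach isometric conjecture for planar sections and for Finsler surfaces}
\author{Claude}
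\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a convex body in $\R^n$, whose planar sections through an interior point are pairwise within Banach--Mazur distance $1+\delta$, is within distance $n^{C\delta}$ of an ellipsoid. Up to the universal constant $C$, this is optimal in both $\delta$ and $n$. It improves the bound $1+Cn^{2n^2}\delta^{1/6}$ of Aishwarya and Faifman. For nearly monochromatic Finsler metrics on a closed surface of non-zero Euler characteristic, we show that linear stability fails, and that the sharp rate is $\delta\log(1/\delta)$. For sections of any even dimension, we obtain stability that is linear up to a power of $\log(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction and results}
The following problem goes back to Banach's book \cite{Banach} of 1932.
\begin{Conjecture}
A real normed space $V$, in which any two subspaces of a given dimension $2\leq k<\dim V$ are isometric, is an inner product space.
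\end{Conjecture}
Auerbach, Mazur and Ulam \cite{AMU} settled the case $k=2$, and Gromov \cite{Gromov} the cases where $k$ is even or $\dim V\geq k+2$. After further progress by Bor, Hern\'andez Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BHJM}, and by Ivanov, Mamaev and Nordskova \cite{IMN}, a proof for all odd $k$ was recently given by Lu and Yang \cite{LY}.

The stability problem was posed by Aishwarya and Faifman \cite{AF}, who obtained power-type estimates for $k=2$. Here we determine the optimal estimates in that case.

\subsection{Results}
Throughout, $c,C>0$ are universal constants whose values may change from line to line. We write $B^n$ for the unit ball of the Euclidean space $\mathbb E^n$.
\begin{Definition}
The Banach--Mazur distance $d_{BM}(K,L)$ between convex bodies of equal dimension is the least $\lambda$ for which $K\subset TL\subset\lambda K+z$ for some invertible affine map $T$ and vector $z$. For normed spaces, possibly non-symmetric, $d_{BM}(V,W)=\inf\|T\|\|T^{-1}\|$ over all linear isomorphisms $T:V\to W$.
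\end{Definition}

Our main result is the following.
\begin{Theorem}\label{thm:main}
Let $K\subset\R^n$, $n\geq3$, be a convex body with $0$ in its interior. If $d_{BM}(K\cap E,K\cap F)\leq1+\delta$ for all $2$-dimensional linear subspaces $E,F$, then
\[d_{BM}(K,B^n)\leq n^{C\delta}.\]
In particular, $d_{BM}(K,B^n)\leq1+C\delta\log n$ whenever $\delta\log n\leq1$.
\end{Theorem}
The same bound holds in the linear setting.
\begin{Theorem}\label{thm:norm}
Let $V$ be a normed space of dimension $n\geq3$, possibly non-symmetric. If $d_{BM}(E,F)\leq1+\delta$ for all $2$-dimensional subspaces $E,F\subset V$, then $d_{BM}(V,\mathbb E^n)\leq n^{C\delta}$.
\end{Theorem}
The corresponding bounds in \cite{AF} are $1+Cn^{2n^2}\delta^{1/6}$ and $1+Cn^2\delta^{1/3}$. Both theorems are sharp up to the value of $C$, for all $n\geq 3$ and $0<\delta\leq1$. Indeed, let $1/p=(1+\delta)/2$. By a theorem of Lewis \cite{Lewis}, every $k$-dimensional subspace of $\ell_p^n$ is within distance $k^{\delta/2}$ of $\mathbb E^k$. Any two planes in $\ell_p^n$ are thus within distance $2^\delta\leq1+\delta$, while $d_{BM}(\ell_p^n,\mathbb E^n)=n^{\delta/2}$.

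A \emph{field of convex bodies} on a manifold $\Sigma$ is a continuous family of convex bodies $K_x\subset T_x\Sigma$. We call it \emph{$\delta$-monochromatic} if $d_{BM}(K_x,K_y)\leq1+\delta$ for all $x,y$. It was shown in \cite{AF} that on a closed surface with $\chi(\Sigma)\neq0$, such a field satisfies $d_{BM}(K_x,B^2)\leq1+C\delta^{1/3}$, and the question was raised whether the sharp power of $\delta$ is less than $1$. It turns out that every power below $1$ is valid, while the power $1$ is not.
\begin{Theorem}\label{thm:surface}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)\neq0$, and let $0<\delta\leq\frac13$.
\begin{enumerate}
\item Every $\delta$-monochromatic field on $\Sigma$ satisfies $d_{BM}(K_x,B^2)\leq1+C\delta\log\frac1\delta$ for all $x$.
\item There is a smooth $\delta$-monochromatic field on $\Sigma$, consisting of origin-symmetric bodies with smooth positively curved boundary, such that $d_{BM}(K_x,B^2)\geq1+c\delta\log\frac1\delta$ for some $x$.
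\end{enumerate}
\end{Theorem}
\begin{Corollary}\label{cor:finsler}
Let $\Sigma$ and $\delta$ be as above. If a $C^0$ Finsler structure on $\Sigma$ has $d_{BM}(T_x\Sigma,T_y\Sigma)\leq1+\delta$ for all $x,y$, then $d_{BM}(T_x\Sigma,\mathbb E^2)\leq1+C\delta\log\frac1\delta$ for all $x$. This rate is sharp, even for smooth reversible Finsler metrics.
\end{Corollary}
Thus Theorem \ref{thm:main} cannot follow from a statement about general fields, and its proof has to use the fact that different sections intersect. It also requires a sharp stable characterization of ellipsoids, where the bound in \cite{AF} is $1+Cn^{2n^2}\sqrt\epsilon$.
\begin{Theorem}\label{thm:elliptic}
Let $K\subset\R^n$, $n\geq 3$, be a convex body with $0$ in its interior. If $d_{BM}(K\cap E,B^2)\leq1+\epsilon$ for all $2$-dimensional linear subspaces $E$, then $d_{BM}(K,B^n)\leq n^{C\epsilon}$.
\end{Theorem}

For sections of higher dimension we get the optimal power of $\delta$, with a logarithmic loss.
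\begin{Theorem}\label{thm:higher}
For each $k\geq3$ there is a constant $C_k$ for which the following holds, where $0<\delta\leq\frac13$ and $\omega=C_k\delta\log^{C_k}\frac1\delta$.
\begin{enumerate}
\item If $k$ is even, every $\delta$-monochromatic field on $S^k$ has $d_{BM}(K_x,B^k)\leq1+\omega$ for all $x$.
\item Let $n>k$, and assume that $k$ is even or $n\geq3k-2$. If the $k$-dimensional sections of a convex body $K\subset\R^n$ through an interior point are pairwise within distance $1+\delta$, then $d_{BM}(K,B^n)\leq n^\omega$.
\end{enumerate}
\end{Theorem}
We do not know whether the logarithms in part (2) can be removed, and our argument does not cover odd $k$ with $n<3k-2$.

\subsection{Ideas and plan of the proof}
Following \cite{AF}, we normalize each body by its Binet--Legendre ellipsoid and study its approximate rotational symmetries. These are the approximate periods of its radial function. In section \ref{sec:surfaces}, the topological obstruction of Auerbach--Mazur--Ulam is recast as a property of the set $P$ of approximate periods: no non-trivial homomorphism from the circle to a flat torus maps $P$ into a small ball. Using the geometry of numbers, we deduce that every rotation is a sum of $O(\log\frac1\delta)$ elements of $P$. A lacunary Fourier series shows that the logarithm is needed.

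Theorem \ref{thm:elliptic} is proved in section \ref{sec:elliptic}. The difficulty is that the origin may be very close to $\partial K$. The tangent direction near the origin of the ellipse approximating a section is then known a priori only up to an error $\sqrt\epsilon$. We show that an error much larger than $\epsilon$ in one section forces a still larger error in a smaller section, which is impossible for a nearly extremal one.

Theorems \ref{thm:main} and \ref{thm:norm} are proved in section \ref{sec:banach}. Topology provides a single small approximate period $t$, shared by all sections. Two nearby points of $\partial K$ can then be joined by just two steps of angular length $t$, taken in two different sections. This removes the logarithm, and no geometry of numbers is used. Finally, in section \ref{sec:higher} we combine Gromov's reduction of the structure group with a Solovay--Kitaev argument.

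\section{Preliminaries}
We write $a=O(b)$ if $|a|\leq Cb$, and $a\asymp b$ if $cb\leq a\leq Cb$. The parameters $\delta,\epsilon$ are taken positive. By John's theorem $d_{BM}(K,B^n)\leq n$, so in Theorems \ref{thm:main} and \ref{thm:elliptic} we may assume that they are smaller than any given universal constant.

A convex body in $\R^k$ is \emph{normalized} if it has the same centroid and covariance matrix as $B^k$, that is, if its Binet--Legendre ellipsoid is $B^k$. Let $L$ be a convex body in a $k$-dimensional affine space $E$. A \emph{frame} of $L$ is an affine isomorphism $A:\R^k\to E$ such that $A^{-1}L$ is normalized. We denote by $\rho_A:S^{k-1}\to\R$ the radial function of $A^{-1}L$. The other frames of $L$ are $Ag$ with $g\in\OO(k)$, and $\rho_{Ag}=\rho_A\circ g$. The frames of a field of convex bodies form a principal bundle, isomorphic to the orthonormal frame bundle.

\begin{Lemma}\label{lem:frames}
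Let $A$ be a frame of $L$. The following hold with constants depending only on $k$.
\begin{enumerate}
\item[(a)] $\rho_A$ is $C$-Lipschitz, $c\leq\rho_A\leq C$, and $d_{BM}(L,B^k)\leq1+C\osc\rho_A$.
\item[(b)] If $d_{BM}(L,L')\leq1+\delta$, then $L'$ has a frame $A'$ with $\|\rho_A-\rho_{A'}\|_\infty\leq C\delta$. In particular, $d_{BM}(L,B^k)\leq1+\epsilon$ implies $\|\rho_A-1\|_\infty\leq C\epsilon$.
\item[(c)] If $B^k\subset L\subset(1+\epsilon)B^k$ and $\epsilon\leq1$, then $A$ differs from an orthogonal map by an affine map with coefficients $O(\epsilon)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A normalized body lies between $cB^k$ and $CB^k$ by \cite[Lemma 2.1]{AF}, which gives (a). Part (b) is \cite[Lemma 2.3]{AF} for small $\delta$, and follows from (a) otherwise. In (c), the centroid and covariance of $L$ differ from those of $B^k$ by $O(\epsilon)$.
\end{proof}

For a discrete subgroup $M\subset\R^d$, let $\det M$ be its covolume in $\Span M$, with $\det\{0\}=1$, and let $\lambda_1(M)$ be the length of its shortest non-zero vector. Subgroups of a common lattice satisfy the standard inequality
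\begin{equation}\label{eq:submodular}
\det(M+M')\det(M\cap M')\leq\det M\det M'.
\end{equation}
The next statement combines a theorem of Regev and Stephens-Davidowitz with the solution of the slicing problem by Klartag and Lehec.
\begin{Theorem}[\cite{RS,KL}]\label{thm:covering}
Let $\Lambda\subset\R^d$ be a lattice of rank $d$ such that $\det\Lambda\leq a^{d-\rk M}\det M$ for all subgroups $M\subset\Lambda$. Then every point of $\R^d$ is within distance $Ca\sqrt d$ of $\Lambda$.
\end{Theorem}
\begin{proof}
A lattice is called stable if it has determinant $1$ and all its subgroups have determinant at least $1$. By \cite[Theorem 6.7]{RS}, a stable lattice of rank $d$ has covering radius at most $CL_d\sqrt d$, where $L_d$ is the largest isotropic constant of a symmetric convex body of dimension at most $d$. By \cite{KL}, $L_d\leq C$.

The successive quotients of the canonical filtration of $\Lambda$ (see \cite{RS}) are stable lattices dilated by increasing factors, and by assumption the last factor is at most $a$. The squared covering radius of $\Lambda$ is at most the sum of those of the quotients, hence at most $Ca^2d$.
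\end{proof}

We also need a stable von Neumann--Jordan theorem. Passer \cite{Passer} proved one with a constant of order $n^2$, and asked whether the logarithmic growth seen in $\ell_p^n$ is the general rule. This follows from Kwapie\'n's argument \cite{Kwapien}, if one keeps track of the number of vectors.
\begin{Proposition}\label{prop:NJ}
Let $\|\cdot\|$ be a symmetric norm on $\R^n$, $n\geq2$, such that for all non-zero $x,y$,
\[\frac1{1+\epsilon}\leq\frac{\|x+y\|^2+\|x-y\|^2}{2(\|x\|^2+\|y\|^2)}\leq1+\epsilon.\]
Then $|x|\leq\|x\|\leq n^{C\epsilon}|x|$ for some Euclidean norm $|\cdot|$.
\end{Proposition}
\begin{proof}
Put $j=\lceil2\log_2n\rceil$ and $M=(1+\epsilon)^j$. For a positive semidefinite matrix $A$, let $\alpha(A)$ and $\beta(A)$ be the supremum and infimum of $\sum\|x_i\|^2$ over all decompositions $A=\sum x_i\otimes x_i$. By Carath\'eodory's theorem, applied to the cone generated by the vectors $(x\otimes x,\|x\|^2)$, it suffices to use decompositions with $2^j\geq\binom{n+1}2+1$ terms.

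Splitting a sum into halves $j$ times, we get for independent random signs
\[M^{-1}\sum\|x_i\|^2\leq\mathbf E\Big\|\sum\pm x_i\Big\|^2\leq M\sum\|x_i\|^2.\]
Conditioning on absolute values, the same holds with standard Gaussian coefficients. The law of the Gaussian sum depends only on $A$, so $\alpha\leq M^2\beta$. Since $\alpha$ is superlinear and $\beta$ is sublinear, the Hahn--Banach theorem gives a linear functional $q$ with $\alpha\leq q\leq M^2\beta$. Hence $\|x\|^2\leq q(x\otimes x)\leq M^2\|x\|^2$.
\end{proof}

\section{Nearly monochromatic fields on a surface}\label{sec:surfaces}
We identify $S^1$ with $\T=\R/2\pi\Z$, and denote by $R_t$ the rotation by $t$.
\begin{Definition}
A symmetric set $P\subset\T$ is \emph{spread} if no non-trivial continuous homomorphism $\phi:\T\to\R^r/\Gamma$ to a flat torus maps $P$ into the closed ball of radius $\lambda_1(\Gamma)/6$ around $0$.
\end{Definition}
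\begin{Lemma}\label{lem:topology}
Let $(K_x)$ be a $\delta$-monochromatic field on a closed connected surface with $\chi(\Sigma)\neq0$, and let $h=\rho_{A_0}$ for a frame $A_0$ of one of the bodies. For a universal constant $C_0$, the set
\[P=\{t\in\T:\|h(\cdot+t)-h\|_\infty\leq C_0\delta\}\]
is spread.
\end{Lemma}
\begin{proof}
Passing to a double cover if needed, we may assume that $\Sigma$ is oriented and $A_0$ is positively oriented. Let $\calF$ be the circle bundle of positively oriented frames. It is connected.

By Lemma \ref{lem:frames}(b), each $\rho_A$ is within $\delta_1=C\delta$ of a translate of $h$, or of a translate of $h(-\cdot)$. These two conditions define closed sets that cover $\calF$. If the sets are disjoint, the first is all of $\calF$. Otherwise, $h(-\cdot)$ is within $2\delta_1$ of a translate of $h$. In both cases, every $\rho_A$ is within $3\delta_1$ of a translate of $h$. The weight
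\[w_A(s)=\big(4\delta_1-\|\rho_A-h(\cdot+s)\|_\infty\big)_+\]
is therefore not identically zero. It is continuous in $(A,s)$, and $w_{AR_t}(s)=w_A(s-t)$. Taking $C_0\delta=8\delta_1$, any two points of its support differ by an element of $P$.

Suppose that a non-trivial $\phi$ maps $P$ into the ball of radius $\lambda_1(\Gamma)/6$. The image under $\phi$ of the measure $w_A(s)ds$ is then supported in a set of diameter at most $\lambda_1(\Gamma)/6$. Lifting this set isometrically to $\R^r$, we obtain a well-defined barycenter $\Psi(A)\in\R^r/\Gamma$. The map $\Psi$ is continuous, and $\Psi(AR_t)=\Psi(A)+\phi(t)$.

Composing with a character that is non-trivial on $\phi(\T)$, we get a continuous map $\psi:\calF\to\mathbb C\setminus\{0\}$ with $\psi(AR_t)=e^{imt}\psi(A)$ and $m\neq0$. This trivializes the $m$-th tensor power of the complex line bundle $T\Sigma$, whose Euler number is $m\chi(\Sigma)\neq0$, a contradiction.
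\end{proof}

The next proposition is related to the diameter bounds for finite groups with short presentations, studied by Zamora \cite{Zamora} following a question of Petrunin.
\begin{Proposition}\label{prop:spread}
If $P$ is spread and contains $[-\eta,\eta]$, where $0<\eta\leq\frac12$, then every element of $\T$ is a sum of at most $C\log\frac1\eta$ elements of $P$.
\end{Proposition}
\begin{proof}
Let $q=\lceil2\pi/\eta\rceil$ and $s_1=2\pi/q$. Let $G\subset\T$ be the group generated by $s_1$, and put $P'=G\cap(P+[-s_1,s_1])\subset P+P$. It suffices to write each element of $G$ as a sum of $C\log q$ elements of $P'$.

\textit{Step 1: choose generators.} For a sequence $S=(s_1,\dots,s_d)$ in $P'$ beginning with $s_1$, the lattice $\Lambda_S=\{v\in\Z^d:\sum v_is_i=0\}$ has determinant $q$. For a subgroup $M\subset\Lambda_S$, set
\[D_S(M)=2^{d-\rk M}\det M,\qquad D(S)=\min_MD_S(M).\]
As $(\det M)^2$ is a positive integer, the minimum is attained, and $1\leq D(S)\leq q$. Start with $S=(s_1)$, and append elements of $P'$ for as long as this can at least double $D$. We arrive at a sequence $S$ with $d\leq1+\log_2q$, such that $D(S,b)<2D(S)$ for all $b\in P'$.

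Fix $b\in P'$. Let $M'\subset\Lambda_{(S,b)}$ attain $D(S,b)$, and put $M_b=M'\cap(\Z^d\times\{0\})\subset\Lambda_S$. We cannot have $M'=M_b$, as then $D(S,b)=2D_S(M_b)\geq2D(S)$. Thus $M'=M_b\oplus\Z(-v_b,j)$ for some $v_b\in\Z^d$ and integer $j\geq1$, and
\[D_S(M_b)\sqrt{j^2+\dist(v_b,\Span M_b)^2}=D(S,b)<2D(S).\]
It follows that $j=1$, and
\begin{equation}\label{eq:vb}
\sum_i(v_b)_is_i=b,\qquad\dist(v_b,\Span M_b)<2,\qquad D_S(M_b)<2D(S).
\end{equation}

\textit{Step 2: find one subspace containing all $M_b$.} Let $M^*\subset\Lambda_S$ minimize $20^{-\rk M}\det M$, and let $W=\Span M^*$. Denote by $p$ the orthogonal projection onto $W^\perp$, and put $\Gamma=p\Lambda_S$. By minimality, $M^*=\Lambda_S\cap W$, and non-zero vectors of $\Gamma$ have length at least $20$.

Put $i=\rk(M_b+M^*)-\rk M^*=\rk M_b-\rk(M_b\cap M^*)$. By minimality and eqs. \eqref{eq:submodular}, \eqref{eq:vb},
\[20^i\leq\frac{\det(M_b+M^*)}{\det M^*}\leq\frac{\det M_b}{\det(M_b\cap M^*)}<2^{i+1}.\]
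Hence $i=0$. Thus $M_b\subset W$ and $|pv_b|<2$, for all $b\in P'$.

\textit{Step 3: show that $W=\R^d$.} Since $qe_1\in\Lambda_S$, the formula $\phi(t)=(t/s_1)pe_1$ defines a homomorphism $\T\to W^\perp/\Gamma$. If $v\in\Z^d$ and $\sum v_is_i=ls_1$, then $v-le_1\in\Lambda_S$. Therefore $\phi(\sum v_is_i)=pv$ modulo $\Gamma$. In particular, $\phi(P')$ lies in the ball of radius $2$. Each point of $P$ is within $s_1$ of $P'$, so $\phi(P)$ lies in the ball of radius $3<20/6$.

As $P$ is spread, $\phi$ is trivial. Then $pe_i\in\Gamma$ for all $i$, and $|pe_i|\leq1$ forces $pe_i=0$. We conclude that $M^*=\Lambda_S$.

Theorem \ref{thm:covering} now applies to $\Lambda_S$ with $a=20$. Every element of $G$ is thus of the form $\sum v_is_i$ with $v\in\Z^d$ and $|v|\leq C\sqrt d$. Then $\sum|v_i|\leq Cd\leq C\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
(1) Apply Lemma \ref{lem:topology} to a frame of $K_x$. Since $h$ is $C$-Lipschitz, $P$ contains $[-c\delta,c\delta]$. Proposition \ref{prop:spread} gives $\osc h\leq C\delta\log\frac1\delta$, and Lemma \ref{lem:frames}(a) completes the proof.

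(2) Let $\alpha=c\delta$ with $c$ small, and let $J$ be the largest integer with $4^{J+1}\alpha\leq1$. For $z=(z_2,\dots,z_J)$ with $z_j\in\mathbb C$ and $|z_j|\leq1$, define
\[h_z(\theta)=1+\alpha\sum_{j=2}^J\mathrm{Re}\big(\bar z_je^{i2^j\theta}\big).\]
As $h_z+h_z''\geq\frac12$, this is the support function of a smooth, positively curved, origin-symmetric body $L_z$. Put $L=L_{(1,\dots,1)}$ and $z(t)=(e^{i2^jt})_j$, so that $L_{z(t)}=R_tL$.

The body $L$ is invariant under $R_{\pi/2}$ and under reflection in the first axis. If a quadratic form $Q$ satisfies $Q\leq h_L^2\leq\lambda^2Q$, then so does $\frac12(Q+Q\circ R_{\pi/2})$, which is constant on the circle. Hence
\[d_{BM}(L,B^2)=\frac{\max h_L}{\min h_L}\geq1+(J-1)\alpha\geq1+c\delta\log\tfrac1\delta.\]

We now contract the loop $t\mapsto R_tL$, one frequency at a time. Choose smooth functions $\beta_j:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, such that $\beta_j(r)=1$ whenever $\beta_{j+1}(r)>0$. Set
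\[z_j(r,t)=1-\beta_j(r)+\beta_j(r)e^{i2^jt}.\]
For each $r$ there is an index $l$ such that $z_j(r,t)=z_j(t)$ for $j<l$, and $z_j(r,t)=1$ for $j>l$. Pick $t'\in2^{-l}\cdot2\pi\Z$ with $|t-t'|\leq2^{-l}\pi$. Then $z_j(t')=1$ for $j\geq l$, so
\[\sum_j|z_j(r,t)-z_j(t')|\leq\sum_{j<l}2^{j-l}\pi+2\leq\pi+2.\]
Consequently, $d_{BM}(L_{z(r,t)},L)\leq1+C\alpha$ for all $r,t$.

Fix a Riemannian metric on $\Sigma$ containing a flat unit disc, with polar coordinates $(r,\varphi)$. The complement of its center carries a smooth unit vector field $X$. After a homotopy, $X$ makes an angle $m\varphi$ with the first axis throughout the disc, for some integer $m$. Outside the disc, let $K_x$ be the isometric copy of $L$ with first axis along $X(x)$. By the reflection symmetry of $L$, this requires no orientation. Inside the disc, let $K_x=L_{z(r,m\varphi)}$. This field has all the stated properties.
\end{proof}

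\begin{proof}[Proof of Corollary \ref{cor:finsler}]
We argue as in \cite{AF}. The centroids of the unit balls form a vector field, which has a zero $x_0$. By Theorem \ref{thm:surface}(1) and Lemma \ref{lem:frames}(b), the estimate holds at $x_0$, and hence everywhere. Sharpness follows from Theorem \ref{thm:surface}(2), as the linear and affine distances agree for origin-symmetric bodies.
\end{proof}

\section{Convex bodies with nearly elliptic sections}\label{sec:elliptic}
Let $K$ be as in Theorem \ref{thm:elliptic}, with $\epsilon$ small. We first treat the case $n=3$. Denote by $N$ the gauge of $K$.

The centroids of the sections $K\cap u^\perp$ form a vector field on $S^2$, which must vanish somewhere. As in \cite{AF}, we fix a linear plane $H$ such that $K\cap H$ has centroid $0$. By Lemma \ref{lem:frames}(b),
\begin{equation}\label{eq:H}
N(-x)\leq(1+C\epsilon)N(x),\qquad x\in H.
\end{equation}
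On each linear plane $E\neq H$, fix linear coordinates $(X,Z)$ such that $E\cap H=\{Z=0\}$, and $K\cap E$ lies between two concentric discs of radii $1$ and $1+C\epsilon$. Let $(\tau,\zeta)$ be their center, and put $\sigma=1-\tau^2-\zeta^2$. Then $\sigma\geq-C\epsilon$, and
\begin{equation}\label{eq:conic}
X^2+Z^2-2\tau X-2\zeta Z-\sigma=O(\epsilon)\quad\text{on }\partial K\cap E.
\end{equation}
We remain free to change the sign of $Z$, which does not affect $\tau=\tau_E$.

Let $[-X_-,X_+]$ be the chord of $K\cap E$ on the $X$-axis. By eq. \eqref{eq:H}, $X_+-X_-=O(\epsilon)$. Subtracting eq. \eqref{eq:conic} at the two endpoints gives $\tau(X_++X_-)=O(\epsilon)$. As the section contains the inner disc, $(X_++X_-)^2\geq4(1-\zeta^2)$. Using also $1-\zeta^2\geq\tau^2-C\epsilon$, we obtain
\begin{equation}\label{eq:apriori}
\tau^2(1-\zeta^2)\leq C\epsilon^2,\qquad\tau^2\leq C\epsilon.
\end{equation}

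Let $z$ be a linear functional with kernel $H$, to be normalized later, and let $\Pi=\{z=1\}$. Planes $E\neq H$ correspond to lines $L=E\cap\Pi$. Choose the sign of $Z$ so that $Z=\lambda z$ on $E$ with $\lambda>0$. The points of $L$ are then $v=\lambda(\xi,1)$, where $\xi$ is an affine parameter on $L$.

For $v\in\Pi$, put $r_\pm=1/N(\pm v)$, so that $\pm r_\pm v\in\partial K$. By eq. \eqref{eq:conic},
\begin{equation}\label{eq:roots}
\lambda^2(1+\xi^2)r_\pm^2\mp2\lambda(\zeta+\tau\xi)r_\pm-\sigma=O(\epsilon).
\end{equation}
Wherever $\lambda r_+\geq c$, we have $\xi=O(1)$. There, subtracting the two equations and substituting back yields
\begin{equation}\label{eq:vieta}
\lambda(1+\xi^2)(r_+-r_-)=2(\zeta+\tau\xi)+O(\epsilon),\qquad\lambda^2(1+\xi^2)r_+r_-=\sigma+O(\epsilon).
\end{equation}

The key step is to improve the bound on $\tau$ in eq. \eqref{eq:apriori}.
\begin{Proposition}\label{prop:tau}
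For all $E\neq H$ it holds that $|\tau_E|\leq C\epsilon$.
\end{Proposition}
\begin{proof}
Let $T=\sup_E|\tau_E|$, which we may assume positive, and let $\kappa=\epsilon/T$. We derive a contradiction if $\kappa$ is below a small universal constant. Note that $\sqrt\epsilon=O(\kappa)$ by eq. \eqref{eq:apriori}.

Choose a plane $E_0$ with $|\tau_0|\geq0.9T$. By eq. \eqref{eq:apriori}, $|\zeta_0|=1+O(\kappa)$. Choose the sign and scale of $z$ so that $\zeta_0>0$ and $\max_{K\cap E_0}z=1$. Then $z\geq-C\kappa$ on $K\cap E_0$.

\textit{Step 1: show that $d:=\max_K(-z)=O(\kappa)$.} Take $x\in K\cap E_0$ with $z(x)=1$, and $x'\in K$ with $z(x')=-d$. The point $w=(dx+x')/(1+d)$ lies in $K\cap H$, so $N(-w)\leq2$. Since $-dx=x'-(1+d)w$, we get $N(-x)\leq2+3/d$. On the other hand, $N(-x)\geq c/\kappa$, and the claim follows.

\textit{Step 2: find a function that is nearly cubic along lines.} On the set $\{v\in\Pi:N(v)\leq10\}$ we have $r_+\geq\frac1{10}$ and $r_-\leq d$. There we define
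\[G=\frac1{r_+-r_-}=N+O(\kappa).\]
Call a line $L\subset\Pi$ \emph{admissible} if $m=\min_LN$ lies in $[1,2]$. On the corresponding section, $z$ has maximum $1/m$ and minimum $O(\kappa)$, while $Z$ has extreme values $\zeta\pm1+O(\epsilon)$. Hence $\lambda=2m+O(\kappa)$ and $\zeta=1+O(\kappa)$. By eq. \eqref{eq:vieta}, and since $\tau^2=O(\epsilon)$,
\begin{equation}\label{eq:cubic}
G=\frac\lambda{2\zeta}(1+\xi^2)\Big(1-\frac{\tau\xi}\zeta\Big)+O(\epsilon)\quad\text{on }L\cap\{N\leq10\}.
\end{equation}
On this segment, $G$ is thus within $O(\epsilon)$ of a cubic polynomial and within $O(\sqrt\epsilon)$ of a quadratic one, and $N=m(1+\xi^2)+O(\kappa)$.

\textit{Step 3: construct a family of admissible lines.} The minimum of $N$ over a line parallel to $L_0=E_0\cap\Pi$ is a convex function of the line. It equals $1$ at $L_0$ and tends to infinity in both directions, and it is non-decreasing as we move away from $L_0$ on at least one side. We can therefore choose affine coordinates $(t,y)$ on $\Pi$ with the following properties. The lines $L_y$ on which $y$ is constant are admissible for $0\leq y\leq1$. The minima of $N$ on $L_0$ and $L_1$ are $m_0=N(0,0)=1$ and $m_1=N(0,1)=2$.

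Let $\ell_y=|dt/d\xi|$ on $L_y$. By step 2, the intervals
\[I_0=\{s<0:3\leq N(s,0)\leq10\},\qquad I_1=\{s'>0:3\leq N(s',1)\leq10\}\]
have lengths $|I_0|\asymp\ell_0$ and $|I_1|\asymp\ell_1$.

For $s\in I_0$ and $s'\in I_1$, consider the segment from $(s,0)$ to $(s',1)$. On it $1\leq N\leq10$, and $N\geq3$ at both ends. It crosses $\{0\}\times[0,1]$, where $N\leq2$. By convexity, the minimum of $N$ over the whole line is attained on this segment, so the line is admissible.

\textit{Step 4: compare $L_0$ with $L_1$.} By eq. \eqref{eq:cubic}, on $L_y\cap\{N\leq10\}$ we have
\[G(t,y)=Q_y(t)+O(\sqrt\epsilon)=P_y(t)+O(\epsilon),\]
with polynomials $Q_y=a_yt^2+\dots$ and $P_y=b_yt^3+\dots$, where
\[a_y=(1+O(\kappa))\,m_y\ell_y^{-2},\qquad|b_y|=(1+O(\kappa))\,m_y|\tau_y|\ell_y^{-3}.\]
Taking third and fourth differences of $G$ along the segments of step 3, we find that for all $(s,s')\in I_0\times I_1$,
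\begin{align}
\sum_{i=0}^3(-1)^i\binom3iQ_{i/3}\Big(\frac{(3-i)s+is'}3\Big)&=O(\sqrt\epsilon),\label{eq:third}\\
\sum_{i=0}^4(-1)^i\binom4iP_{i/4}\Big(\frac{(4-i)s+is'}4\Big)&=O(\epsilon).\label{eq:fourth}
\end{align}
If a polynomial of degree at most $j\leq3$ is bounded by $\eta$ on $I_0\times I_1$, its coefficient of $s^i(s')^{j-i}$ is $O(\eta\,\ell_0^{-i}\ell_1^{i-j})$. Applying this to eq. \eqref{eq:third}, the three numbers
\[a_0-\tfrac43a_{1/3}+\tfrac13a_{2/3},\qquad\tfrac43(a_{2/3}-a_{1/3}),\qquad-\tfrac13a_{1/3}+\tfrac43a_{2/3}-a_1\]
are all $O(\sqrt\epsilon\max(a_0,a_1))$. Hence so is $a_0-a_1$. Rescaling $t$ so that $\ell_0=1$, we get $\ell_1=\sqrt2+O(\kappa)$.

By eq. \eqref{eq:fourth}, the cubic form $\sum_i(-1)^i\binom4ib_{i/4}((4-i)s+is')^3$ now has coefficients $O(\epsilon)$. It is unchanged if we subtract $b_0$ from every $b_{i/4}$, and the four cubes with $i\geq1$ are linearly independent. Therefore $b_1-b_0=O(\epsilon)$. As $\epsilon=\kappa T$, this gives
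\[|\tau_1|=(\sqrt2+O(\kappa))(|\tau_0|+O(\epsilon))\geq(0.9\sqrt2-C\kappa)T>T,\]
contradicting the definition of $T$.
\end{proof}

\begin{Proposition}\label{prop:three}
Theorem \ref{thm:elliptic} holds for $n=3$.
\end{Proposition}
\begin{proof}
This time, normalize $z$ so that $\max_Kz=1\geq\max_K(-z)$. Fix $v_0\in K\cap\Pi$, and let $\Omega=\{v\in\Pi:N(v)\leq2\}$. On $\Omega$ we have $\frac12\leq r_+\leq1$ and $0<r_-\leq1$, so the vector $U=(r_+-r_-,r_+r_-)$ has length $\asymp1$.

If a line $L$ meets $\Omega$, the range of $z$ on the corresponding section has length in $[\frac12,2]$, so $\lambda\asymp1$. By eq. \eqref{eq:vieta} and Proposition \ref{prop:tau},
\[(2\lambda\zeta,\sigma)=\lambda^2(1+\xi^2)U+O(\epsilon)\quad\text{on }L\cap\Omega.\]
Using the lines through $v_0$, we see that $U/|U|$ is within $O(\epsilon)$ of a fixed vector $(\mu,\nu)$ throughout $\Omega$. For every $L$ meeting $\Omega$, we then have $(2\lambda\zeta,\sigma)=\beta(\mu,\nu)+O(\epsilon)$ with some $\beta=\beta_L\asymp1$. Dividing eq. \eqref{eq:roots} by $\beta r_+^2$ gives
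\begin{equation}\label{eq:F}
F:=\mu N+\nu N^2=\beta^{-1}\lambda^2(1+\xi^2)+O(\epsilon)\quad\text{on }L\cap\Omega.
\end{equation}

Thus $F$ is within $O(\epsilon)$ of a quadratic polynomial on each chord of $\Omega$. A standard Whitney-type argument gives a single quadratic polynomial $Q$ with $F=Q+O(\epsilon)$ on $\Omega$. Indeed, choose affine coordinates in which $[-1,1]^2\subset\Omega\subset[-C,C]^2$. Interpolating at $-1,0,1$ in each variable in turn, we approximate $F$ on $[-1,1]^2$ within $O(\epsilon)$ by a polynomial of degree at most $2$ in each variable. Its third differences along all segments in the square are $O(\epsilon)$. By the equivalence of norms in finite dimension, it is within $O(\epsilon)$ of a polynomial $Q$ of total degree at most $2$. The estimate extends to $\Omega$ along the lines through the center of the square.

Extend $Q$ from $\Pi$ to a quadratic form on $\R^3$, and put $\Phi=Q-\mu z-\nu$. Let $E$ be a linear plane containing $v_0$. By the normalization of $z$, we have $\zeta\geq-C\epsilon$, and $v_0$ is within $O(\sqrt\epsilon)$ of the point $(\tau,\zeta+1)$. Hence $v_0/2$ is within distance $0.6$ of the center $(\tau,\zeta)$.

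The chord of $K\cap E$ through $v_0/2$ parallel to $H$ is $\frac12(L\cap\Omega)$, so on $L\cap\Omega$ the parameter $\xi=O(1)$ ranges over an interval of length $\asymp1$. By eq. \eqref{eq:F}, the form $\beta Q|_E-X^2-Z^2$ has coefficients $O(\epsilon)$. It follows that the coefficients of $\beta\Phi|_E$ differ by $O(\epsilon)$ from those of the left hand side of eq. \eqref{eq:conic}.

The planes containing $v_0$ cover $\R^3$, so $Q$ is positive definite and $\calE=\{\Phi\leq0\}$ is an ellipsoid. In each of these planes, both $\calE\cap E$ and $K\cap E$ lie between the discs of radii $1\pm C\epsilon$ centered at $(\tau,\zeta)$. Therefore
\[(1-C\epsilon)(\calE-v_0/2)\subset K-v_0/2\subset(1+C\epsilon)(\calE-v_0/2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We first find an approximate center of $K$. Among the chords $[a,b]$ through $0$, with $b=-ta$, choose one maximizing $t$. Then $-K\subset tK$, so a linear functional whose maximum on $K$ is attained at $a$ has its minimum at $b$. Thus $K$ has parallel supporting hyperplanes at $a$ and $b$.

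In any plane containing $[a,b]$, place the section between concentric discs of radii $1$ and $1+C\epsilon$. Then $|a-b|\geq2$, so $p=(a+b)/2$ is within $O(\sqrt\epsilon)$ of their center. Consequently, $p$ divides every chord of $K$ through it in ratio at most $2$.

Let $N$ now denote the gauge of $K-p$. Write $N=\|\cdot\|+\psi$, where $\|\cdot\|$ is even and $\psi$ is odd. Then $\|\cdot\|$ is a norm, and $|\psi|\leq\frac13\|\cdot\|$.

Given $x,y\in\R^n$, let $F$ be a $3$-dimensional linear subspace containing $x,y,p$. By Proposition \ref{prop:three}, $K\cap F$ lies between an ellipsoid $\calE$ and its concentric dilate by $1+C\epsilon$. By the bound on the chord ratios, $p$ lies in the concentric dilate of $\calE$ by $\frac12$. On $F$, the function $N$ therefore agrees up to a factor $1+O(\epsilon)$ with the gauge of $\calE-p$, which is the sum of a Euclidean norm and a linear functional. It follows that $\|\cdot\|$ satisfies the assumption of Proposition \ref{prop:NJ} with $C\epsilon$ in place of $\epsilon$, and that
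\begin{equation}\label{eq:quasilinear}
|\psi(x+y)-\psi(x)-\psi(y)|\leq C\epsilon(\|x\|+\|y\|).
\end{equation}
Choose a Euclidean norm with $|x|\leq\|x\|\leq n^{C\epsilon}|x|$. Then $d_{BM}(K,B^n)\leq2n^{C\epsilon}$, which suffices unless $\epsilon\log n$ is below a small universal constant.

In that case we approximate $\psi$ by a linear functional, by the usual argument for quasi-linear maps (cf. \cite{BK}). Suppose $\sum_{i=1}^{n+1}x_i=0$. Adding the vectors in pairs and using eq. \eqref{eq:quasilinear}, we get $|\sum\psi(x_i)|\leq\eta\sum\|x_i\|$, where $\eta=C\epsilon\log n$. Thus $u=\psi+\eta\|\cdot\|$ satisfies $\sum u(x_i)\geq0$. By Carath\'eodory's theorem for the cone generated by the graph of $u$, this holds for any number of vectors summing to zero.

The largest sublinear minorant of $u$ is therefore finite, and dominates some linear functional $l$. As $\psi$ is odd, $|\psi-l|\leq\eta\|\cdot\|$. Hence $N(x)=|x|+l(x)+O(\eta|x|)$, with $|l(x)|\leq\frac12|x|$. Since $\{|x|+l(x)\leq1\}$ is an ellipsoid, $d_{BM}(K,B^n)\leq1+C\epsilon\log n\leq n^{C\epsilon}$.
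\end{proof}

\section{Linear stability for planar sections}\label{sec:banach}
\begin{Proposition}\label{prop:sections}
Under the assumptions of Theorem \ref{thm:main}, $d_{BM}(K\cap E,B^2)\leq1+C\delta$ for every linear plane $E$.
\end{Proposition}
\begin{proof}
We may assume that $n=3$, so the sections form a $\delta$-monochromatic field on $S^2$. Put $\epsilon=\sup_Ed_{BM}(K\cap E,B^2)-1$. Let $t_0\in(0,1)$ be a small universal constant, chosen at the end. Constants below do not depend on $t_0$ unless indicated. We may assume that $\delta$ is small in terms of $t_0$.

\textit{Step 1: find a common approximate period.} We claim that there are $t\in[t_0/2,t_0]$ and $\delta'=C(t_0)\delta\geq\delta$ such that, for all frames $A$ of all sections,
\begin{equation}\label{eq:period}
\|\rho_A(\cdot+t)-\rho_A\|_\infty\leq\delta'.
\end{equation}
Let $h,P$ be as in Lemma \ref{lem:topology}, and write $|s|$ for the distance from $s\in\T$ to $0$. Put $M=\lceil4\pi/t_0\rceil$ and $m=M!$. Applying the lemma to $\phi(s)=ms$, we find $b\in P$ with $|mb|>1$. By Dirichlet's theorem, $|jb|\leq t_0/2$ for some $1\leq j\leq M$. Since $j$ divides $m$, also $|jb|\geq1/m$.

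Some multiple $t=\pm ijb$ with $1\leq i\leq m$ therefore lies in $[t_0/2,t_0]$, and $\|h(\cdot+t)-h\|_\infty\leq mMC_0\delta$. Each $\rho_A$ is within $C\delta$ of a translate of $h$ or of $h(-\cdot)$, which proves the claim.

By eq. \eqref{eq:period} and Lemma \ref{lem:frames}(a), $\epsilon\leq C(t+\delta'/t)$. In particular, $\epsilon$ is small.

\textit{Step 2: compare with a ball.} By Proposition \ref{prop:three} and Lemma \ref{lem:frames}(b), after an affine change of coordinates we have $B^3\subset K\subset(1+C\epsilon)B^3$. Denote by $o$ the common point of the sections. Call a plane through $o$ \emph{large} if its distance from $0$ is at most $0.9$.

Let $E$ be large, let $r\in[0.4,1]$ be the radius of $B^3\cap E$, and let $A$ be a frame of $K\cap E$. By Lemma \ref{lem:frames}(c), $|Au|^2=1-r^2+r^2|u|^2+e(u)$, where $e$ is a quadratic polynomial with coefficients $O(\epsilon)$. Parametrize $\partial K\cap E$ by $\gamma(\theta)=A(\rho_A(\theta)e^{i\theta})$. As $\rho_A$ is Lipschitz, we have $|\gamma(\theta)-\gamma(\theta')|\asymp|\theta-\theta'|$, and
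\begin{equation}\label{eq:compare}
|\gamma(\theta)|^2-|\gamma(\theta')|^2=r^2\big(\rho_A(\theta)^2-\rho_A(\theta')^2\big)+O(\epsilon|\theta-\theta'|).
\end{equation}

Fix a plane $E_0$ through $o$ and $0$, and a point $x\in\partial K\cap E_0$ with $\langle x,o\rangle=0$. Choose a frame of $K\cap E_0$, with radial function $\rho_0$ and parametrization $\gamma_0$, such that $\gamma_0(0)=x$. We have $|x-o|\geq1$, and the line through $o$ and $x$ is at distance at most $(1+C\epsilon)/\sqrt2$ from $0$. Hence for a small universal $c_0$, every plane through $o$ that meets $U=\{w\in\partial K:|w-x|\leq c_0\}$ is large.

Distinct points $w,w'\in U$ are not collinear with $o$, as the interior point $o$ would have to lie between them. They thus lie in a unique section. Let $\alpha(w,w')\in[0,\pi]$ be the distance between their parameters in that section, which does not depend on the frame, and set $\alpha(w,w)=0$. The function $\alpha$ is continuous on $U\times U$, including the diagonal, since $\alpha(w,w')\asymp|w-w'|$. By eqs. \eqref{eq:period} and \eqref{eq:compare},
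\begin{equation}\label{eq:step}
\alpha(w,w')=t\quad\Longrightarrow\quad|w|^2-|w'|^2=O(\delta'+\epsilon t).
\end{equation}

\textit{Step 3: join nearby points by two steps.} Let $0<\theta<t$ and $x'=\gamma_0(\theta)$. Orient $E_0$ by its frame, and rotate it around the line through $o$ and $x'$ by an angle $\varphi\in[0,\pi]$. In the resulting section, let $w_\varphi$ be the boundary point whose parameter, in a positively oriented frame, exceeds that of $x'$ by $t$.

For small $t_0$, this is a continuous path in $U$ with $\alpha(x',w_\varphi)=t$. The half-turn reverses the orientation of $E_0$, so $w_0=\gamma_0(\theta+t)$ and $w_\pi=\gamma_0(\theta-t)$. Thus
\[\alpha(x,w_0)=t+\theta>t>t-\theta=\alpha(x,w_\pi),\]
and some $w=w_\varphi$ satisfies $\alpha(x,w)=\alpha(x',w)=t$.

Applying eq. \eqref{eq:step} twice, and then eq. \eqref{eq:compare} in $E_0$, we get $\rho_0(\theta)-\rho_0(0)=O(\delta'+\epsilon t)$ for all $0<\theta<t$. By eq. \eqref{eq:period}, $\osc\rho_0\leq C(\epsilon t+\delta'/t)$. Every section is within distance $1+\delta$ of $K\cap E_0$, so
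\[\epsilon\leq C_1\epsilon t_0+C\delta'/t_0,\]
where $C_1$ does not depend on $t_0$. Choosing $t_0\leq1/(2C_1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:sections} with Theorem \ref{thm:elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $N$ be the norm and $K$ its unit ball. As in section \ref{sec:elliptic}, some planar section $K\cap E_0$ has centroid $0$. By Proposition \ref{prop:sections} and Lemma \ref{lem:frames}, $d_{BM}(E_0,\mathbb E^2)\leq e^{C\delta}$. By assumption, the same then holds for every plane, with a larger $C$.

Hence $N(-x)\leq e^{C\delta}N(x)$ for all $x$, and all planes are within distance $e^{C\delta}$ of $\mathbb E^2$ in the symmetric norm $N(x)+N(-x)$. It remains to apply to this norm Proposition \ref{prop:NJ} if $\delta\leq1$, and John's theorem otherwise.
\end{proof}

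\section{Sections of higher dimension}\label{sec:higher}
In this section $k\geq3$ is fixed, and all constants may depend on $k$. Let $\mathcal V$ be the tangent bundle of $S^k$ if $k$ is even. If $k$ is odd, let $\mathcal V$ be the tautological bundle over the Grassmannian of oriented $k$-planes in $\R^{3k-2}$. Fields of convex bodies in $\mathcal V$ are defined as before. Put $S=\SU(3)\subset\SO(6)$ if $k=6$, and $S=\SO(k)$ otherwise.

\begin{Lemma}\label{lem:reduction}
If the structure group of $\mathcal V$ reduces to a closed subgroup $G\subset\OO(k)$, then $G$ contains a conjugate of $S$.
\end{Lemma}
\begin{proof}
The base is simply connected, so we may assume that $G$ is connected. For even $k$, we use a theorem of Leonard \cite{Leonard} (see also \cite{CC}): the structure group of $TS^k$ does not reduce to a proper closed connected subgroup of $\SO(k)$, except to $\SU(3)$ or $\mathrm U(3)$ when $k=6$.

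For odd $k$, the oriented frame bundle of $\mathcal V$ is a $(2k-3)$-connected Stiefel manifold. The boundary map to $\pi_j(\SO(k))$ is therefore onto for $j\leq2k-3$, and it factors through $\pi_j(G)$. All rational homotopy of $\SO(k)$ lies in this range. A compact connected Lie group has dimension $\sum_jj\rk\pi_j$, so $G=\SO(k)$.
\end{proof}

Given a $\delta$-monochromatic field in $\mathcal V$ and a frame $A_0$ of one of its bodies, put $h=\rho_{A_0}$ and $P_j=\{g\in\OO(k):\|h\circ g-h\|_\infty\leq j\delta\}$. These sets are compact and symmetric, and $P_iP_j\subset P_{i+j}$. The following is an approximate form of Gromov's argument \cite{Gromov}.
\begin{Lemma}\label{lem:dense}
For every $\epsilon_0>0$ there is $j=j(k,\epsilon_0)$, independent of the field and of $\delta$, such that the $\epsilon_0$-neighborhood of $P_j$ contains a conjugate of $S$.
\end{Lemma}
\begin{proof}
Otherwise, for each $i$ there is a field, with sets $P^i_j$, such that the conclusion fails for $P_i^i$. Passing to a subsequence, $P_j^i$ converges in the Hausdorff metric to some $P_j^\infty$ for every $j$. The closure $G$ of $\bigcup_jP_j^\infty$ is a subgroup.

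For a frame $A$ of the $i$-th field, consider the weight $w_A(g)=(C\delta-\|\rho_{Ag}-h\|_\infty)_+$ on $\OO(k)$. For suitable $C$, it is not identically zero by Lemma \ref{lem:frames}(b). Any $g,g'$ in its support satisfy $g^{-1}g'\in P^i_{j_0}$, where $j_0=\lceil2C\rceil$. For large $i$, the image of $w_A(g)dg$ in $\OO(k)/G$ is thus supported in a set of uniformly small diameter. It then has a center of mass $\Psi(A)$ with respect to an invariant Riemannian metric.

The map $\Psi$ is continuous and $\Psi(Ag)=g^{-1}\Psi(A)$, so it reduces the structure group of $\mathcal V$ to $G$. By Lemma \ref{lem:reduction}, $G$ contains a conjugate of $S$. By compactness, this conjugate lies in the $\epsilon_0/2$-neighborhood of some $P_j^\infty$. It then lies in the $\epsilon_0$-neighborhood of $P_j^i\subset P_i^i$ for large $i$, a contradiction.
\end{proof}

We next adapt the Solovay--Kitaev argument (see \cite{DN}) to a set that approximates $S$ but need not lie in $S$.
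\begin{Lemma}\label{lem:SK}
There is $\epsilon_0>0$ with the following property. Let $P\subset\OO(k)$ be a symmetric set containing the identity, whose $\epsilon_0$-neighborhood contains $S$. Then for all $y,y'\in S^{k-1}$ and $0<\eta\leq\frac13$, some product $g$ of at most $C\log^C\frac1\eta$ elements of $P$ satisfies $|gy-y'|\leq\eta$.
\end{Lemma}
\begin{proof}
Let $\mathfrak s\subset\mathfrak{so}(k)$ be the Lie algebra of $S$, with the Hilbert--Schmidt norm. Say that $(\theta,\kappa,m)$ \emph{holds} if for every $X\in\mathfrak s$ with $|X|\leq\theta$, there is $Y\in\mathfrak{so}(k)$ such that $|Y-X|\leq\kappa\theta$ and $e^Y$ is a product of at most $m$ elements of $P$.

Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, each $X\in\mathfrak s$ with $|X|\leq c_1\theta\theta'$ is a sum of $\dim\mathfrak s$ brackets $[X_1,X_2]$ with $|X_1|\leq\theta$ and $|X_2|\leq\theta'$. Taking group commutators, we see that if $(\theta,\kappa,m)$ and $(\theta',\kappa,m)$ hold with $\theta,\theta'\leq\kappa$, then $(c_1\theta\theta',C_1\kappa,Cm)$ holds. Fix a small $\kappa$ with $C_1\kappa\leq\kappa_1:=1/(2\dim\mathfrak s)$.

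Next we restore the accuracy. The complement of $\mathfrak s$ in $\mathfrak{so}(k)$ is zero unless $k=6$. In that case it is a sum of irreducible $S$-modules of dimensions $1$ and $6$, while $\mathfrak s$ is irreducible of dimension $8$. The orthogonal projection $p$ onto $\mathfrak s$ is therefore a fixed finite linear combination $\sum_ia_i\Ad(s_i)$ with $s_i\in S$.

Assume that $(\theta,\kappa_1,m)$ holds, and let $Y_l$ be the resulting approximations of $\theta$ times an orthonormal basis of $\mathfrak s$. For $R\geq1$, any $X\in\mathfrak s$ with $|X|\leq R\theta$ can be written as
\[X=\sum_lx_l\,pY_l=\sum_{i,l}a_ix_l\Ad(s_i)Y_l,\qquad|x_l|\leq2R.\]
Round $a_ix_l$ to integers $n_{il}$, and choose $g_i\in P$ within $\epsilon_0$ of $s_i$. The product of the elements $g_ie^{n_{il}Y_l}g_i^{-1}$ is $e^Y$, where
\[|Y-X|\leq C(\theta+\epsilon_0R\theta+R^2\theta^2).\]
Fix $R$ large. If $\epsilon_0$ and $\theta$ are small enough, it follows that $(R\theta,\kappa,Cm)$ holds.

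Put $\theta_j=2^{-j}/(c_1R)$. Combining the two steps, there is $j_0\geq1$ such that for $i,j\geq j_0$, the properties $(\theta_i,\kappa,m)$ and $(\theta_j,\kappa,m)$ imply $(\theta_{i+j},\kappa,Cm)$. For small $\epsilon_0$, the property $(\theta_j,\kappa,1)$ holds for $j_0\leq j<2j_0$. Splitting $j$ into two nearly equal parts, we get by induction that $(\theta_j,\kappa,Cj^C)$ holds for all $j\geq j_0$.

Finally, $S$ is transitive on $S^{k-1}$. Hence two points at distance at most $c_2\theta$ are related by some $e^X$ with $X\in\mathfrak s$ and $|X|\leq\theta$. We may assume that $\kappa$ was chosen below $c_2/2$, and that $\epsilon_0\leq c_2\theta_{j_0}$. One element of $P$ moves $y$ to within $c_2\theta_{j_0}$ of $y'$. A point within $c_2\theta_j$ of $y'$ is moved to within $\kappa\theta_j\leq c_2\theta_{j+1}$ by $Cj^C$ further elements. We stop once $c_2\theta_j\leq\eta$.
\end{proof}

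\begin{proof}[Proof of Theorem \ref{thm:higher}]
Consider a $\delta$-monochromatic field in $\mathcal V$. Take $\epsilon_0$ from Lemma \ref{lem:SK} and $j$ from Lemma \ref{lem:dense}. Applying Lemma \ref{lem:SK} to a conjugate of $P_j$ with $\eta=\delta$, and using that $h$ is Lipschitz, we get $\osc h\leq C\delta\log^C\frac1\delta$. Every body of the field is thus within distance $1+\epsilon$ of $B^k$, where $\epsilon=C\delta\log^C\frac1\delta$. This proves (1).

In (2), place the interior point at $0$. Each $k$-dimensional subspace lies in a subspace of dimension $k+1$ if $k$ is even, and of dimension $3k-2$ if $k$ is odd. The sections in such a subspace form a field in $\mathcal V$. Hence all $k$-dimensional sections of $K$ through $0$ are within distance $1+\epsilon$ of $B^k$.

Let $E$ be a linear plane, and let $F\supset E$ be a subspace of dimension $k+1$. For $u$ in the unit sphere $S^{k-2}$ of $F\cap E^\perp$, let $v(u)$ be the projection to $E^\perp$ of the centroid of $K\cap F\cap u^\perp$. Then $v(u)\perp u$ and $v(-u)=v(u)$. If $v$ had no zero, $v/|v|$ would be homotopic to the identity, whereas an even self-map of a sphere has even degree.

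Thus $E$ passes through the centroid of some $k$-dimensional section containing $K\cap E$. By Lemma \ref{lem:frames}, $d_{BM}(K\cap E,B^2)\leq1+C\epsilon$, and Theorem \ref{thm:elliptic} completes the proof.
\end{proof}

\end{document}
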